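\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\def\ep{\varepsilon}
\def\p{\partial}
\def\na{\nabla}
\def\vr{\varrho}
\def\vp{\varphi}
\def\ls{\lesssim}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cP{\mathcal P}
\def\R{\mathbb R}
\def\br{\bar\rho}
\def\bu{\bar u}
\def\Te{T_\ep}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Boundary layers and stability thresholds in the inviscid limit for the Navier-Stokes-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the three dimensional Navier-Stokes-Poisson system with viscosity $\ep$ in a half-space. When the wall exerts a Navier friction, small irrotational data of size independent of $\ep$ generate global strong solutions. These converge in $L^\infty$ to the Euler-Poisson flow, uniformly for $t\in[0,\infty)$. At a no-slip wall, we obtain global existence and uniform stability for irrotational data of size $\sqrt\ep$, and we show that this size is optimal. In both cases an arbitrary perturbation of size $\ep$ may be added to the velocity.
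\end{abstract}
\maketitle

\section{Introduction}

Consider a viscous electron fluid which moves in a fixed background of ions and fills the half-space $\Omega=\{x=(y,z):\ y\in\R^2,\ z>0\}$. Its density, velocity and electric potential solve
\begin{equation}\label{NSP}
\left\{\begin{array}{l}
\p_t\rho+\div(\rho u)=0,\\
\rho(\p_tu+u\cdot\na u+\na\rho-\na\phi)=\ep\cL u,\\
\Delta\phi=\rho-1,
\end{array}\right.
\end{equation}
where $\ep\in(0,1]$ is the inverse Reynolds number. As in \cite{RS}, we take $\cL=\Delta+\na\div$ and the pressure $\rho^2/2$. Writing $u=(u_h,u_3)$, we impose on the wall $\Gamma=\{z=0\}$
\begin{equation}\label{BC}
u_3=0,\qquad u_h=\ell\,\p_zu_h,\qquad \p_z\phi=0 .
\end{equation}
The slip length $\ell\geq0$ is fixed. The case $\ell>0$ is the Navier condition and $\ell=0$ is the no-slip condition.

Without a wall, the stability of the rest state is well understood. Guo \cite{Guo} used the Klein-Gordon dispersion to construct small global irrotational solutions for $\ep=0$. Rousset and Sun \cite{RS} proved global existence for all $\ep\in(0,1]$ when the potential part of the data is small independently of $\ep$ and the solenoidal part is $O(\ep)$. A long time result in the plane is due to Sun \cite{Sun}.

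With a wall, the known results are of three kinds. At fixed viscosity, small data give global solutions: see \cite{MN} for the Navier-Stokes system and \cite{LWZ} for \eqref{NSP} with $\ell=0$. For the Navier condition, estimates uniform in $\ep$ hold on a bounded time interval: see \cite{IS,MR} for incompressible fluids, \cite{Pad,WXY} for compressible ones, and \cite{LW} for \eqref{NSP}. Finally, there are estimates which are both uniform and global when some dissipation survives in the limit. This may be a horizontal viscosity \cite{GPWY}, or a damping term as in the work of Gao, Peng, Wei and Yao described in \cite{LW}. For the no-slip condition, even the short time inviscid limit requires special assumptions such as analyticity \cite{SC}, and boundary layers can be unstable \cite{Gr}.

Here no dissipation survives in the limit. We call \emph{potential datum} a triple $(\vr_0,u^a_0,e_0)$ on $\R^3$ such that $u_0^a$ and $e_0$ are gradients of functions even in $z$, and $\vr_0=\div e_0$. Let $U^a=(\vr,u^a,e)$ be the corresponding solution in $\R^3$ of the curl-free system of \cite{RS},
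\begin{equation}\label{Ua}
\p_t\vr+\div(\rho^au^a)=0,\qquad \p_tu^a+u^a\cdot\na u^a+\na\vr-e=\ep\cL u^a,
\end{equation}
where $\rho^a=1+\vr$ and $e=\na\phi^a=\na\Delta^{-1}\vr$. By symmetry it satisfies the first and last conditions of \eqref{BC}, but in general not the second. We solve \eqref{NSP}--\eqref{BC} with the data
\begin{equation}\label{data}
\rho_0=1+\vr_0,\qquad u_0=u_0^a-\frac{c_\ep}{\rho_0}(\rho_0u_0^a)|_\Gamma\,e^{-z/\sqrt\ep}+w_0,\qquad c_\ep=\frac{\sqrt\ep}{\ell+\sqrt\ep}.
\end{equation}
Here $w_0$ is any vector field satisfying the velocity conditions in \eqref{BC}. The middle term makes $u_0$ satisfy them too, and it is absent if $u_0^a$ vanishes on $\Gamma$.

\begin{thm}\label{main}
Fix $\ell\geq0$ and $0<s<3/4$, and set
\[
\kappa=1\ \text{ if }\ell>0,\qquad \kappa=\sqrt\ep\ \text{ if }\ell=0 .
\]
There exist $N,\delta_0,C>0$ with the following property. If $\ep\in(0,1]$, $\delta\leq\delta_0$ and
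\[
\|\jb{x}^2(u_0^a,e_0)\|_{H^N(\R^3)}\leq\delta\kappa,\qquad\|w_0\|_{H^2(\Omega)}\leq\delta\ep,
\]
then \eqref{NSP}, \eqref{BC}, \eqref{data} has a unique solution $U=(\rho-1,u,\na\phi)\in C([0,\infty);H^2)$ with $u\in L^2_{loc}([0,\infty);H^3)$. It satisfies
\begin{equation}\label{rates}
\sup_{t\geq0}\|U-U^a\|_{L^2(\Omega)}\leq C\delta\ep^{s},\qquad \sup_{t\geq0}\|U-U^a\|_{L^\infty(\Omega)}\leq C\delta\ep^{1/4}\kappa^{1/2}.
\end{equation}
Two such solutions $U,U'$ with the same potential datum satisfy
\begin{equation}\label{stab}
\sup_{t\geq0}\|\p_y^\alpha(U-U')\|_{L^2(\Omega)}\leq C\delta\ep
\end{equation}
for $\alpha=0$, and for all $|\alpha|\leq2$ if $\ell=0$.
\end{thm}

\begin{cor}\label{limit}
Let $\ell>0$, let the potential datum be independent of $\ep$, and let $U^0$ be the solution of the Euler-Poisson system with this datum. Then
\[
\sup_{t\geq0}\|U-U^0\|_{L^\infty(\Omega)}\leq C\delta\ep^{1/4}.
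\]
\end{cor}

At a no-slip wall, the threshold $\sqrt\ep$ cannot be raised.

\begin{thm}\label{sharp}
Let $\ell=0$. There exist a potential datum $U_*\in C_c^\infty$ and $T,c>0$ with the following property. Let $S\geq1$, and let $\mu_\ep\to0$ with $\mu_\ep\geq\ep^{1/8}$. For $\ep$ small there is $w_0\in C_c^\infty(\Omega)$, with $\|w_0\|_{H^2}=(1+o(1))\mu_\ep\ep$, such that the solutions $u,u'$ with potential datum $S\sqrt\ep\,U_*$ and perturbations $0,w_0$ exist on $[0,T]$, and
\[
\sup_{t\leq T}\|\na_y^2(u'-u)\|_{L^2}\geq cS\|w_0\|_{H^2}.
\]
In particular, \eqref{stab} fails if $\kappa$ is replaced by any $\kappa_\ep$ such that $\kappa_\ep/\sqrt\ep\to\infty$.
\end{thm}

\begin{rmk}
To our knowledge, Corollary \ref{limit} is the first inviscid limit with a boundary layer which holds uniformly for all times for an undamped compressible fluid. Theorem \ref{sharp} concerns the loss of uniform stability; it does not assert blow-up. We do not claim that the rate $\ep^{1/4}$ is optimal.
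\end{rmk}

The argument of \cite{RS} closes because $U-U^a$ is $O(\ep)$ in $H^3$, so that the viscosity absorbs its self-interaction. A wall creates two larger terms. The first is the boundary layer, of size $\ep^{3/4}$ in $L^2$. The second is the wave radiated by this layer. It is forced resonantly in the directions which graze the wall, and our $L^2$ bound for it grows until $t\sim1/\ep$. Moreover, normal derivatives do not preserve \eqref{BC}, while tangential derivatives produce normal ones when they are commuted with $u^a\cdot\na$.

We deal with the last difficulty by means of a time dependent weight. Set
\[
h(t)=\min\{1,\sqrt{\ep(1+c_0t)}\}\ \text{ if }\ell>0,\qquad h(t)=1\ \text{ if }\ell=0,
\]
where $c_0$ is a small constant fixed in Section \ref{secrem}, and
\[
Z=h\na_y,\qquad\|f\|_m^2=\sum_{|\alpha|\leq m}\|Z^\alpha f\|_{L^2(\Omega)}^2 .
\]
In these norms the viscosity absorbs the commutators, and it absorbs the nonlinear terms for a remainder of size $\ep h^{1/2}$. We therefore need an approximate solution with this accuracy. Let
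\[
\mathfrak a(w)=\int_\Omega|\na w|^2+|\div w|^2+\frac1\ell\int_\Gamma|w|^2
\]
be the form of $-\cL$. Its domain consists of the $H^1$ fields with $w_3|_\Gamma=0$. If $\ell=0$, the last term is omitted and the domain is $H_0^1$.

\begin{thm}\label{app}
Under the assumptions of Theorem \ref{main}, there is $(\br,\bu,\bar\phi)=(\rho^a+r,u^a+v,\phi^a+\vp)$ which satisfies \eqref{BC}, the first and third equations of \eqref{NSP}, and
\[
\br(\p_t\bu+\bu\cdot\na\bu+\na\br-\na\bar\phi)=\ep\cL\bu-R .
\]
It has the following properties for $|\alpha|\leq2$ and $T\geq1$.
\begin{enumerate}
\item[(i)] Uniformly in time, $\|(r,v,\na\vp)\|_{L^2}\ls\delta\ep^s$, $\|(r,v,\na\vp)\|_{L^\infty}\ls\delta\sqrt\ep$, and
\begin{equation}\label{A1}
\|Z^\alpha(\br-1,\bu)\|_{L^\infty}+\|Z^\alpha\na(\br,\bu)\|_{L^2\cap L^2_zL^4_y}+\sum_{i\leq2}\|Z^\alpha(\ep\na)^i\na_{t,x}\br\|_{L^2\cap L^\infty}\ls\delta .
\end{equation}
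\item[(ii)] The function $\Sigma(t)=\sum_{|\alpha|\leq2}\|Z^\alpha(r,v,\na\vp,h\na r,h\div v)\|_{L^\infty}$ satisfies
\begin{equation}\label{A2}
\int_{t_1}^{t_2}\Sigma^2\ls\delta^2\ep\Big(1+\log\frac{h(t_2)}{h(t_1)}\Big).
\end{equation}
\item[(iii)] For $w$ in the domain of $\mathfrak a$,
\begin{equation}\label{A3}
\Big|\int_\Omega Z^\alpha R\cdot w\Big|\leq R_1(t)\|w\|_{L^2}+R_2(t)\,\mathfrak a(w)^{1/2}.
\end{equation}
With $K(t)=\ep\|\na^2\bu\|_2+\|R\|_1+\ep\|\p_z(R\cdot e_3)\|_{L^2}$, we have
\begin{equation}\label{A4}
\|R_1\|_{L^1(0,T)}+\ep^{-1/2}\|R_2\|_{L^2(0,T)}+\ep^{1/2}\|K\|_{L^2(0,T)}\ls\delta\ep\,h(T)^{1/2}.
\end{equation}
\item[(iv)] At $t=0$, $\br=\rho_0$ and $\|u_0-\bu\|_2+\ep\|\na(u_0-\bu)\|_1\ls\delta\ep h^{1/2}$.
\end{enumerate}
\end{thm}

The correction has three parts. The first responds to the oscillating part of the slip velocity of $U^a$. We obtain it by solving for the layer and the radiated wave together. They cannot be expanded one after the other when $\ell=0$, since their coupling is of order one at $t\sim1/\ep$. A sign condition on the wall impedance gives a uniform bound for the coupled problem. The grazing waves are thin in frequency, and this gains a factor $\ep^{1/8}$ in the $L^4$ Strichartz estimate, which makes their self-interaction admissible. The second part is a slowly diffusing layer, transported by $u^a$ as in \cite{IS}. The third part, needed only if $\ell>0$, removes the interior errors of size $\ep$. After reflection these errors lie only in $B^{1/2}_{2,\infty}$, and mollifying at the scale $h$ leaves exactly the admissible error $\ep h^{1/2}$.

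\textbf{Organization of the paper.} Section 2 fixes the notation. Section 3 contains the estimates of the trace of $U^a$ and of the waves emitted by the wall. Theorems \ref{app}, \ref{main} and \ref{sharp} are proved in Sections 4, 5 and 6 respectively. Some standard facts are collected in the appendix.

\section{Some notations}
\begin{itemize}
\item $\|\cdot\|$ is the $L^2$ norm in space, $\cB=B^{1/2}_{2,\infty}(\R^3)$, and $L^q_T=L^q(0,T)$. We always take $T\geq1$ and set $\Te=\min(T,1/\ep)$.
\item $\cP$ is the Leray projector and $\cP^\perp=\na\Delta^{-1}\div$. Functions on $\Omega$ are extended to $\R^3$ by reflection, which is even for scalars and tangential components and odd for normal components. This maps $H^1(\Omega)$ into $\cB$.
\item $\chi$ is a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We set $\chi_0(t)=1-\chi(2t)$ for $t\geq0$, and $\chi_0(t)=0$ for $t\leq0$.
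\item We fix $0<\theta\leq1/100$ with $s\leq3/4-3\theta$, and set
\[
a(t)=(1+t)^{-3/2+\theta},\qquad d(t)=\sqrt{\ep(1+t)},\qquad\omega=\jb{z/d(t)}.
\]
\item The variables dual to $(t,y,z)$ are $(\lambda,\xi,\eta)$, with $\lambda=\gamma+i\sigma$ and $0<\gamma\leq1$. We write $\zeta=(\xi,\eta)$, $k=|\xi|$ and $\Lambda=\jb{(\sigma,\xi)}$. The $L^2_{\sigma,\xi}$ norm on $\Re\lambda=\gamma$ is $|\cdot|_\gamma$.
\item Implicit constants may depend on $\ell$ and $\theta$, but not on $\ep,\delta,t,T$.
\item In Section 3 and in Sections 4.1--4.2, every estimate also holds for $y$-derivatives up to any prescribed order, if $N$ is large enough. There we may thus replace $L^2_y$ by $L^q_y$, $q\geq2$. In Sections 4.3--4.4, every estimate also holds after applying $Z^\alpha$, $|\alpha|\leq2$.
\end{itemize}

\section{Preliminary estimates}

\subsection{The flow without wall}
We use the following result of Rousset and Sun (\cite[Theorem 1.3]{RS} and the a priori estimate (4.1) there). Let $6<q<\infty$, $m\geq3$ and $n\geq m+7$. If the norm $A$ of an irrotational datum in $W^{m+3,1}\cap H^n$ is small enough, independently of $\ep$, then \eqref{Ua} has a unique global solution. It is irrotational, and
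\[
\|U^a\|_{H^n}+(1+t)^{\frac32(1-\frac2q)}\|U^a\|_{W^{m,q}}\ls A .
\]
Taking $q,m,n$ large and using the equations, we get, for space-time derivatives $\p^\alpha$ up to any prescribed order,
\begin{equation}\label{decay}
\|\p^\alpha U^a\|\ls\delta\kappa,\qquad\|\p^\alpha U^a\|_{L^\infty}\ls\delta\kappa\,a(t).
\end{equation}

\begin{lem}\label{weights}
We have $\ep\int_0^\infty\|\na\p^\alpha U^a\|^2dt\ls\delta^2\kappa^2$ and, for $0\leq m\leq6/5$,
\[
\|\jb x^m\p^\alpha U^a\|\ls\delta\kappa(1+t)^m(1+\ep t)^{-\frac18(1-\frac{4m}5)}.
\]
\end{lem}
\begin{proof}
On irrotational fields the linearized propagator has a symbol bounded by $Ce^{-c\ep t\min(1,|\zeta|^2)}$; see \cite[Section 3.1]{RS}. By \eqref{decay}, the quadratic terms and their derivatives are $O(\delta\kappa a^{5/6})$ in $L^{12/7}\cap L^2$. Duhamel's formula then gives the first bound and the case $m=0$.

Next, $\p_te+u^a=-\cP^\perp(\vr u^a)$, and $\cP^\perp$ is bounded for the $A_2$ weight $\jb x^{5/2}$. The weighted energy estimate for $X=\|\jb x^{5/4}U^a\|$ therefore reads
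\[
(X^2)'\ls(\delta\kappa)^{4/5}X^{6/5}+aX^2 .
\]
Thus $X\ls\delta\kappa(1+t)^{5/4}$. We conclude by interpolating with the case $m=0$ for higher derivatives. Time derivatives are expressed through the equations.
\end{proof}

\subsection{The slip velocity}
The symbol of the damped Klein-Gordon operator is
\[
P(\lambda,\zeta)=\lambda^2+2\ep\lambda|\zeta|^2+1+|\zeta|^2 .
\]
We have $\operatorname{Im}P=2\sigma(\gamma+\ep|\zeta|^2)$ and $0\leq\Re P-(\jb\zeta^2-\sigma^2)\leq2(\gamma+\ep|\zeta|^2)$. Treating $|\sigma|\geq1/2$ and $|\sigma|\leq1/2$ separately, we obtain
\begin{equation}\label{Plow}
|P|\gtrsim|\sigma^2-\jb\zeta^2|+\gamma+\ep|\zeta|^2 .
\end{equation}
We now split the trace of the momentum $J^a=\rho^au^a$ into an oscillating part and an integrable part.

\begin{lem}\label{trace}
Let $p,m\geq1$ be fixed integers. Then $J_h^a|_\Gamma=\p_t^pH+g$ for $t\geq0$, where $H=0$ for $t\leq1/2$ and
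\[
\|\p^\alpha g\|_{L^2(\Gamma)}+\|\p^\alpha H\|_{L^\infty(\Gamma)}\ls\delta\kappa\,a(t),\qquad|k^{-4/7}\Lambda^m\hat H|_\gamma\ls\delta\kappa(\gamma+\ep)^{-3\theta}.
\]
\end{lem}
\begin{proof}
We have $J^a=-\p_te+\cP(\vr u^a)$ and $\vr e=\div(e\otimes e-\frac12|e|^2I)$. Applying $\cP^\perp$ to the equation for $J^a$, we find that $\tilde e=\chi_0e$ solves
\[
P(\p)\tilde e=\cP^\perp(\div T_1+T_2),\qquad T_2=-2\ep\chi_0\vr\Delta u^a+\chi_0''e-2\chi_0'J^a-2\ep\chi_0'\na\vr,
\]
where $T_1$ is at least quadratic in $(U^a,\na U^a)$. Let $\mathcal K=(1-\Delta)^{-1}(2\ep\Delta-\p_t)$, so that
\[
\tilde e=\p_t\mathcal K\tilde e+(1-\Delta)^{-1}P(\p)\tilde e .
\]
Iterate this identity and set $H=-(\mathcal K^{p-1}\tilde e)_h|_\Gamma$. The first estimate follows from \eqref{decay}.

For the second one, note that $\mathcal K$ and $\p_{t,y}$ commute with the equation and preserve the bounds below. It thus suffices to treat $\tilde e_h|_\Gamma$ with $m=0$. By Lemma \ref{weights},
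\[
\|T_1\|_{L^1_zL^2_y}\ls\|\jb x^{1/2+\theta}T_1\|\ls\delta\kappa(1+t)^{-1+2\theta}(1+\ep t)^{-1/14},\qquad\int_0^\infty\|T_2\|_{L^1_zL^{5/4}_y}dt\ls\delta\kappa .
\]
For $T_2$ we used the dissipation bound in the first term, and the weight $\jb x^{6/5}$ in the others, which vanish for $t\geq1$.

At fixed $\xi$, the operators $\na^2\Delta^{-1}$ are uniformly bounded on $L^1_z$. Moreover $(\cP^\perp\div T_1)_h=\na_y\Delta^{-1}\div\div T_1$ carries a factor $k$, and $L^{5/4}(\R^2)\subset\dot H^{-3/5}$. Hence the tangential part of the source is bounded in $L^1_z$, uniformly in $\sigma$, by a function $F(\xi)$ with
\[
\|(1+k^{-3/5})F\|_{L^2}\ls\delta\kappa(\gamma+\ep)^{-2\theta}.
\]
Write $P=(1+2\ep\lambda)(\eta^2+\mu^2)$ with $\Re\mu>0$. The kernel of $1/P$ in $z$ is $e^{-\mu|z|}/(2\mu(1+2\ep\lambda))$, which is bounded by $|P(\lambda,\xi,0)|^{-1/2}$. By \eqref{Plow},
\[
\int\frac{d\sigma}{|P(\lambda,\xi,0)|}\ls\log\Big(2+\frac1{\gamma+\ep}\Big)\log\Big(2+\frac1k\Big).
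\]
Since $4/7<3/5$, the result follows.
\end{proof}

\subsection{Waves emitted by the wall}
\begin{lem}\label{wave}
Assume that $|\hat X(\lambda,\zeta)|\leq f(\lambda,\xi)\jb\zeta/|P|$, and let $A=|k^{-4/7}\Lambda^4f|_\gamma$. Then
\[
\|e^{-\gamma t}X\|_{L^\infty\cB\cap L^2L^6}\ls(\gamma+\ep)^{-1/4}A,\qquad\|e^{-\gamma t}X\|_{L^4L^4}\ls(\gamma+\ep)^{-1/8}A .
\]
\end{lem}
\begin{proof}
In the region $|\eta|\geq C\Lambda$ we have $|\hat X|\ls f/|\eta|$, and Sobolev embeddings in $t,y,z$ suffice. In the remaining region we may assume $\sigma\geq0$, the other sign being identical. Put $\sigma=\jb\zeta+\varsigma$ and $\hat X_\varsigma(\zeta)=\hat X(\gamma+i\jb\zeta+i\varsigma,\zeta)$. Then
\[
e^{-\gamma t}X=c\int e^{i\varsigma t}e^{it\jb D}X_\varsigma\,d\varsigma .
\]
By Lemma \ref{strich}, the norms to be estimated are bounded by $\int\||\eta|^m\jb\zeta\hat X_\varsigma\|\,d\varsigma$, with $m=0$ in the first estimate and $m=1/4$ in the second.

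For fixed $(\sigma,\xi)$, the condition $|\varsigma|\leq2S$ confines $\eta^2$ to an interval of length $\ls\Lambda S$. On this set $\int|\eta|^{2m}d\eta\ls(\Lambda S)^{m+1/2}$. By \eqref{Plow} and Cauchy-Schwarz, the range $S\leq|\varsigma|\leq2S$ contributes at most
\[
CS^{\frac34+\frac m2}\Big|\frac{\Lambda^2f}{S+(\gamma+\ep)\min(1,k^2)}\Big|_\gamma .
\]
We bound the denominator from below by $S$ if $S\geq\gamma+\ep$, and by $S^{5/7}(\gamma+\ep)^{2/7}\min(1,k)^{4/7}$ otherwise. Summing over dyadic $S$ ends the proof.
\end{proof}

\section{Proof of Theorem \ref{app}}

We look for the momentum in the form $\br\bu=J^a+j$, so that $v=(j-ru^a)/\br$. The correction $Y=(r,j,\na\vp)$ will satisfy $\p_tr+\div j=0$ and $\Delta\vp=r$ in $\Omega$, and
\begin{equation}\label{BCY}
\p_zr=\p_z\vp=j_3=0,\qquad j_h-\ell\p_zj_h=-J_h^a\qquad\text{on }\Gamma.
\end{equation}
Then the continuity equation, the Poisson equation and \eqref{BC} hold exactly. Expanding the momentum equation in conservative form gives
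\begin{equation}\label{exp}
-R=\ep\vr\cL u^a+\cA_0Y+\cA_1Y-\ep\cL(v-j)+\div\mathcal N,
\end{equation}
where
\begin{align*}
\cA_0Y&=\p_tj+\na r-\na\vp-\ep\cL j,\\
\cA_1Y&=\div(u^a\otimes j+j\otimes u^a-r\,u^a\otimes u^a)+\na(\vr r)-\vr\na\vp-re,\\
\mathcal N&=\br\,v\otimes v+\tfrac12(r^2+|\na\vp|^2)I-\na\vp\otimes\na\vp .
\end{align*}
We take $Y=Y^o+Y^s+Y^i$. To a tangential field $b$ we associate $b_3=\div_y\int_z^\infty b$, so that $(b,b_3)$ is divergence free. By Hardy's inequality, $\|b_3\|\ls\|z\na_yb\|$.

\subsection{The oscillating part}\label{secosc}
Fix a large $p$ in Lemma \ref{trace}. Let $\nu=(k^2+\lambda/\ep)^{1/2}$, so that $|\arg\nu|\leq\pi/4$. Given a wall stress $\tau(\lambda,\xi)\in\mathbb C^2$, we define
\[
\hat b^o=\Big(\frac\tau{\ep\nu}+\frac{\xi(\xi\cdot\tau)}{\lambda\nu}\Big)e^{-\nu z},\qquad\hat V^1=(i\xi,\p_z)\frac{i\xi\cdot\tau}{\lambda k}e^{-kz},\qquad\hat V^2=2\lambda\chi(\sqrt\ep|\eta|)\frac{\zeta(\xi\cdot\tau)}{|\zeta|^2P}.
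\]
The first two formulas are transforms in $(t,y)$, and the last one is a transform in all variables. We set
\[
V^o=V^1+V^2,\qquad j^o=(b^o,b_3^o)+V^o,\qquad\na\vp^o=-\p_t^{-1}V^2,\qquad r^o=\Delta\vp^o .
\]
The layer $(b^o,b_3^o)$ solves the heat equation, and $\hat b_3^o=i\lambda^{-1}(\xi\cdot\tau)e^{-\nu z}$. The field $V^1$ is a harmonic gradient with $\p_tV^1=-\cP^\perp(2\tau\delta_\Gamma)$ in $\Omega$. It follows that the homogeneous conditions in \eqref{BCY} hold, and that
\begin{equation}\label{Theta}
\cA_0Y^o=(\chi(\sqrt\ep|D_z|)-1)\cP^\perp(2\tau\delta_\Gamma)=\na\Theta,\qquad\|\Theta\|+\sqrt\ep\|\na\Theta\|\ls\ep^{3/4}\|\tau\|_{H^1(\Gamma)}.
\end{equation}
On $\Gamma$ we find $\p_z\hat j_h^o=-\tau/\ep$ and $\hat j^o_h=\mathcal I\tau$. The impedance $\mathcal I$ acts on $\xi^\perp$ and on $\xi$ as multiplication by
\[
\frac1{\ep\nu}\qquad\text{and}\qquad\frac1{\ep(\nu+k)}+\frac1\pi\int\chi(\sqrt\ep|\eta|)\frac{k^2}{|\zeta|^2}\,\frac\lambda P\,d\eta
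\]
respectively. Now $P/\lambda=\lambda+\jb\zeta^2/\lambda+2\ep|\zeta|^2$ has positive real part. Hence both eigenvalues have real part at least $c/(\ep|\nu|)$. This sign reflects the damping of waves by a viscous layer, as in \cite{DGLM}. We may therefore define $\tau$ by
\[
(\mathcal I+\ell/\ep)\tau=-\lambda^p\hat H,\qquad\text{that is,}\qquad j_h^o-\ell\p_zj_h^o=-\p_t^pH\ \text{ on }\Gamma .
\]
Since $\sqrt\ep|\nu|\ls\Lambda$, we get $|\tau|\ls\ep\kappa^{-1}\Lambda|\lambda^p\hat H|$. The symbols are holomorphic in $\Re\lambda>0$ with polynomial bounds, so $Y^o$ vanishes near $t\leq0$. Lemma \ref{trace} with $\gamma=1/T$ gives
\begin{equation}\label{tau}
|k^{-4/7}\Lambda^m\lambda^{-p}\tau|_{1/T}\ls\delta\ep\Te^{3\theta}.
\end{equation}

Let $X$ be a component of $(r^o,V^o,\na\vp^o)$ or of its gradient in $\Omega$, extended according to its parity. It satisfies the assumption of Lemma \ref{wave} with $f=C\Lambda^C|\tau/\lambda|$. For $V^1$ this follows from $k/|\zeta|\ls\Lambda/\jb\zeta$ and $|P|\ls\Lambda^2\jb\zeta^2$. Thus
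\begin{equation}\label{Vo}
\|X\|_{L^\infty_T\cB\cap L^2_TL^6}\ls\delta\ep\Te^{1/4+3\theta},\qquad\|X\|_{L^4_TL^4}\ls\delta\ep\Te^{1/8+3\theta}.
\end{equation}
Since $\sqrt\ep\Re\nu\gtrsim|\lambda|^{1/2}$ and $p$ is large, Plancherel's theorem gives, for $m,i$ in any prescribed range,
\begin{equation}\label{bo}
\|\jb{z/\sqrt\ep}^m(\sqrt\ep\p_z)^i(b^o,\ep^{-1/2}b_3^o)\|_{L^2_TL^2}\ls\delta\ep^{3/4}\Te^{3\theta}.
\end{equation}
Both \eqref{Vo} and \eqref{bo} hold for time derivatives too. So $L^2_T$ may be replaced by $L^\infty_T$ in \eqref{bo}. We also have
\begin{equation}\label{Vo2}
\ep\|\na^2(r^o,V^o,\na\vp^o)\|_{L^2_TL^2(\Omega)}\ls\delta\ep^{5/4}\Te^{1/4+3\theta}.
\end{equation}
For $V^1$ this is immediate from \eqref{tau}. The other terms have $|\eta|\leq2\ep^{-1/2}$. For them we use \eqref{Vo} and Bernstein's inequality if $T\leq1/\ep$. If $T\geq1/\ep$, we use \eqref{tau} and the fact that $\ep|\zeta|^2/|P|$ is $O(1)$, and $O(\ep)$ for $|\eta|\geq C\Lambda$.

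Finally, we need a bound without loss in $T$:
\begin{equation}\label{serrino}
\|(Y^o,\na r^o)\|_{(L^2\cap L^\infty)(\R_+;L^\infty)}\ls\delta\sqrt\ep .
\end{equation}
Except for $b^o$, it follows from \eqref{Vo}, \eqref{bo} and the Sobolev and Bernstein inequalities. For $b^o$, the boundary condition gives
\[
\hat b^o=-\frac{\lambda^pe^{-\nu z}}{1+\ell\nu}\hat H_1,\qquad H_1=H+\p_t^{-p}(V_h^o-\ell\p_zV_h^o)|_\Gamma .
\]
By \eqref{tau}, the bounds \eqref{Vo} hold for $\p_t^{-p}V^o$ as well, and $\hat V^1_h|_\Gamma$ contains a further factor $\lambda^{-1}$; we account for it by moving one power of $\lambda$ from $\lambda^p$ into $H_1$. Then $H_1$ and its derivatives are $O(\delta\kappa)$ in $(L^2\cap L^\infty)_tL^\infty_y$. For $m$ large and $\lambda=i\sigma$, the symbol $\lambda^{p-1}\Lambda^{-2m}e^{-\nu z}/(1+\ell\nu)$ is $O(\sqrt\ep/\kappa)$ in $H^2_{\sigma,\xi}(H^1_{z/\sqrt\ep})$. Its kernel is therefore $O(\sqrt\ep/\kappa)$ in $L^1_{t,y}L^\infty_z$, and \eqref{serrino} follows.

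\subsection{The slow layer}
For a tangential field $b$, let
\[
\cT b=u^a\cdot\na b+b\div u^a+b\cdot\na_yu_h^a-\ep\Delta\big((1/\rho^a-1)b\big).
\]
The remaining boundary datum $-g$ is lifted by $b^\sharp=-c_\ep g\,e^{-z/\sqrt\ep}$. Since $c_\ep\kappa\ls\sqrt\ep$, the spatial norms in \eqref{bo} of $b^\sharp$ and $\p_tb^\sharp$ are $O(\delta\ep^{3/4}a(t))$. We define $b^\flat$ by
\[
(\p_t-\ep\Delta+\cT)b^\flat=f:=-(\p_t-\ep\Delta)b^\sharp-\cT(b^\sharp+b^o),\qquad(b^\flat-\ell\p_zb^\flat)|_\Gamma=0,\qquad b^\flat(0)=0 .
\]
We shall repeatedly use that $|\p_y^\alpha u_3^a|\ls\delta a(t)z$.

\begin{lem}\label{slow}
Let $F=(\p_t-\ep\Delta)b^\flat$ and $m^\flat=\int_0^\infty b^\flat dz$. Then
\begin{gather}
\|(1+t)^{7/8}\omega^2(f,F)\|_{L^2L^2}+\ep\|\na^2b^\flat\|_{L^2L^2}\ls\delta\ep^{3/4},\label{F}\\
\|\omega b^\flat\|+d\,\|\p_zb^\flat\|\ls\delta\ep d^{-1/2},\qquad\|\p_tm^\flat\|_{(L^1\cap L^2)(0,2/\ep;L^2_y)}\ls\delta\ep.\label{bflat}
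\end{gather}
If $\ell=0$, the first bound in \eqref{bflat} holds with the extra factor $(1+t)^{-1/18}$.
\end{lem}
\begin{proof}
The bound for $f$, with any power of $\omega$, follows from \eqref{decay} and \eqref{bo}. The field $B=b^\flat/\rho^a$ satisfies the same boundary condition as $b^\flat$, and
\[
\p_tB+u^a\cdot\na B+B\cdot\na_yu_h^a-\frac\ep{\rho^a}\Delta B=\frac f{\rho^a}.
\]
We claim that, for integers $i,m$ in any prescribed range,
\begin{equation}\label{crude}
\|\omega^m\na_y^iB\|_{L^\infty_TL^2}+\sqrt\ep\|\omega^m\na\na_y^iB\|_{L^2_TL^2}+\ep\|\omega^m\na^2\na_y^{i-1}B\|_{L^2_TL^2}\ls\delta\ep^{3/4}T^\theta,
\end{equation}
the last term being absent if $i=0$. We argue by induction on $i$, and then on $m$.

Apply $\na_y^i$ and multiply by $\rho^a\omega^{2m}\na_y^iB$. The boundary term and the term with $\p_t\omega$ have the good sign, and $|u_3^a\p_z\omega|\ls\delta a\omega$. For $m\geq1$, the diffusion of the weight contributes $(1+t)^{-1}\|\omega^{m-1}\na_y^iB\|^2$. The commutators are bounded by
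\[
\delta a\sum_{i'\leq i}|\na_y^{i'}B|+\delta a\sum_{i'<i}\big((1+t)^{1/2}\omega\sqrt\ep|\p_z\na_y^{i'}B|+\ep|\Delta\na_y^{i'}B|\big),
\]
and $a(1+t)^{1/2+2\theta}\in L^2$. The last term of \eqref{crude} is estimated by maximal $L^2$ regularity for the heat equation satisfied by $\omega^m\na_y^{i-1}B$. In both estimates, the terms which are not covered by the induction hypothesis carry a factor $\delta$ and are absorbed. This proves \eqref{crude}. Since $F=f-\cT b^\flat$, summing over dyadic time intervals gives the bound for $F$. Maximal regularity then completes \eqref{F}.

By Cauchy-Schwarz, \eqref{F} implies
\[
\int_0^\infty(1+t)^{1/18}\|\omega F\|_{L^1_zL^2_y}dt\ls\delta\ep .
\]
We now use Duhamel's formula for $b^\flat(t)$. The heat kernel of the half-line with our boundary condition is nonnegative and bounded by the Neumann kernel. If $\ell=0$, it gains a factor $(z'/d)^{1/9}$ for a source at height $z'$. Hence, for $t\geq2$, the times $t'\leq t/2$ contribute the stated amount to $\|\omega b^\flat\|$, and also to $d\|\p_zb^\flat\|$ by the smoothing of the semigroup. By \eqref{F} and the energy estimates for the heat equation, the other times contribute $O(\delta\ep^{3/4}(1+t)^{-3/8})$. This proves the first bound in \eqref{bflat} and its improvement. In particular $\|m^\flat\|_{L^2_y}\ls\delta\ep$.

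Finally,
\[
\p_tm^\flat=\int_0^\infty F\,dz+\ep\Delta_ym^\flat-\ep\p_zb^\flat|_\Gamma .
\]
The flux of the heat kernel through the wall is nonnegative, and its time integral is at most one. So the last term is bounded in $L^1_t$ by $\|F\|_{L^1_tL^1_zL^2_y}$. Its $L^2_t$ bound follows from the trace inequality.
\end{proof}

We set $b^s=b^\sharp+\chi(\ep t)b^\flat$, $m^s=\int_0^\infty b^sdz$, and
\[
V^s=(\chi'(z)m^s,-\chi(z)\div_ym^s),\qquad Y^s=\big(0,(b^s,b_3^s)+V^s,0\big).
\]
Its momentum is divergence free, and $Y^o+Y^s$ satisfies \eqref{BCY}. For $t\leq2/\ep$ we have
\begin{equation}\label{Vs}
d\,\|b^s\|_{L^\infty}+\|(b_3^s,V^s)\|_{L^2\cap L^\infty}+\|V^s\|_{H^3(\Omega)}\ls\delta\ep .
\end{equation}
For later times only $b^\sharp$ and the fields built from it remain.

\subsection{The interior corrector}
The interior errors of size $\ep$ are
\[
\cS=\ep\vr\cL u^a+\cA_1(r^o,V^o+V^s,\na\vp^o)+(\p_t-\ep\Delta)V^s,
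\]
computed in $\Omega$ and reflected. By \eqref{decay}, \eqref{Vo} and \eqref{bflat},
\begin{equation}\label{S}
\|\cS\|_{(L^1\cap L^2)(\R_+;\cB)}\ls\delta\ep .
\end{equation}
If $\ell=0$, then $h=1$ and this is already allowed by \eqref{A4}. In that case we take $Y^i=0$.

Let $\ell>0$. Let $Y^*=(r^*,j^*,\na\vp^*)$ solve in $\R^3$
\[
\p_tr^*+\div j^*=0,\qquad\p_tj^*+\na r^*-\na\vp^*+\cA_1Y^*=-\cS,\qquad\Delta\vp^*=r^*,
\]
with $r^*(0)=0$ and $j^*(0)=\rho_0w_0-V^s(0)$. In the unknowns $(r^*,(j^*-r^*u^a)/\rho^a,\na\vp^*)$, this is the Euler-Poisson system linearized at $U^a$, up to terms of order zero and of size $O(a)$. Since $a\in L^1$, its propagator is uniformly bounded on $L^2$ and on $H^1$. By real interpolation it is bounded on $\cB$. Thus $\|Y^*\|_{L^\infty\cB}\ls\delta\ep$.

Let $\Pi=\chi(\ep t)\chi(d(t)|D|)$, and denote its time derivatives by primes. We set
\[
r^i=\Pi r^*,\qquad\vp^i=\Pi\vp^*,\qquad\tilde j=\Pi j^*-\Pi'\na\vp^*,\qquad\tilde Y=(r^i,\tilde j,\na\vp^i).
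\]
Then $\p_tr^i+\div\tilde j=0$. Bernstein's inequality gives
\begin{equation}\label{Yi}
\|\tilde Y\|+d^{1/2}\|\na\tilde Y\|+d^{1/4}\|\tilde Y\|_{L^4\cap L^\infty_zL^2_y}+d\,\|\tilde Y\|_{L^\infty}+d\,\|\na\tilde Y\|_{L^\infty_zL^2_y}\ls\delta\ep,
\end{equation}
and each further derivative costs $1/d$. Next,
\[
\cS+(\cA_0+\cA_1)\tilde Y=(1-\Pi)\cS+[\cA_1,\Pi]Y^*+\Pi'j^*-\p_t(\Pi'\na\vp^*)-\cA_1(0,\Pi'\na\vp^*,0)-\ep\cL\tilde j .
\]
The operators $1-\Pi$, $(1+t)\Pi'$ and $(1+t)^2\Pi''$ map $\cB$ to $L^2$ with norm $O(h^{1/2})$. By Friedrichs' lemma, $[\cA_1,\Pi]$ has norm $O(a)$ on $L^2$ and $O(ah)$ from $H^1$ to $L^2$. Hence it has norm $O(ah^{1/2})$ from $\cB$ to $L^2$. Using also $\p_t\na\vp^*=-\cP^\perp j^*$, we obtain
\begin{equation}\label{resi}
\|\cS+(\cA_0+\cA_1)\tilde Y\|\ls h^{1/2}\Big(\|\cS\|_\cB+\frac{\delta\ep}{1+t}\mathbf 1_{t\leq2/\ep}\Big).
\end{equation}

It remains to restore the Navier condition. We take $Y^i=\tilde Y+(0,j^c,0)$, where
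\[
j^c=(\p_z\Psi,-\div_y\Psi),\qquad\Psi=\frac{z^2}{2\ell}\chi(z/\ep)\,\tilde j_h|_\Gamma .
\]
Then $Y$ satisfies \eqref{BCY}, and $j^c$ obeys the bounds \eqref{Yi}. Moreover,
\begin{equation}\label{thin}
\|\p_tj^c\|+\|\cA_1(0,j^c,0)\|\ls\frac{\ep^{3/2}}d(\delta\ep+\|\cS\|_\cB),\qquad\|\na^2j^c\|_{L^\infty_zL^2_y}\ls\delta d^{-1/4}.
\end{equation}
The field $j^c$ is supported in $\{z\leq2\ep,\ t\leq2/\ep\}$.

\subsection{Estimate of the error}\label{secerr}
Let $b=b^o+b^s$, which we also regard as the vector $(b,0)$, and let $Y'=(r,j-b,\na\vp)$. We call \emph{blocks} the interval $[0,1]$, the intervals $[2^i,2^{i+1}]$ with $1\leq2^i\leq1/\ep$, and the remaining half-line. The preceding estimates give, for every block $I$,
\begin{gather}
\|(b,Y')\|_{L^2(I;L^\infty)}\ls\delta\sqrt\ep,\qquad\|\na Y\|_{L^\infty_TL^2}\ls\delta\ep^{1/4}\Te^{3\theta},\qquad\|Y'\|^2_{L^4_TL^4}\ls\delta^2\ep^{7/4}\Te^{1/4},\label{Y1}\\
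\|\omega b\|_{L^2_TL^2}+\ep\|\na^2b\|_{L^2_TL^2}\ls\delta\ep^{3/4}\Te^{1/4},\qquad\ep\|\na^2Y'\|_{L^2_TL^2}\ls\delta\ep^{5/4}\Te^{1/3}.\label{Y2}
\end{gather}
Properties (i) and (ii) follow from \eqref{Vo}--\eqref{serrino}, \eqref{bflat}, \eqref{Vs}, \eqref{Yi} and $\div j=-\p_tr$. The logarithm in \eqref{A2} comes from $(\delta\ep/d)^2=\delta^2\ep/(1+t)$. It is absent if $\ell=0$, thanks to the extra decay in Lemma \ref{slow}.

At $t=0$ we have $\rho_0(u_0-\bu)=\rho_0w_0-V^s-j^i-b_3^se_3$. For $\ell>0$ this equals $(1-\Pi)j^*(0)-j^c-b_3^se_3$, which is $O(\delta\ep^{5/4})$ in $\|\cdot\|_2$. For $\ell=0$ it is $O(\delta\ep)$. Its gradient is $O(\delta\ep^{3/4})$ in $\|\cdot\|_1$. This gives (iv).

To prove (iii), we say that a field is \emph{admissible} if it satisfies \eqref{A3} with
\[
\|R_1\|_{L^1_T}\ls\delta\ep^{5/4}\Te^{1/4},\qquad\|R_2\|_{L^2_T}\ls\delta\ep^{7/4}\Te^{1/4}.
\]
This is sufficient for \eqref{A4}, because $\sqrt{\ep\Te}\ls h(T)$.

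\emph{Linear terms.} The first three terms of \eqref{exp}, together with $-\ep\Delta((1/\rho^a-1)b)$, add up to
\[
\na\Theta+(\p_t-\ep\Delta+\cT)b+e_3(\p_t-\ep\Delta)b_3^s+\mathcal E_1+\big(\cS+(\cA_0+\cA_1)Y^i\big).
\]
Here $\mathcal E_1$ is the part of $\cA_1(0,(b,b_3),0)$ which is not in $\cT b$. We treat the five terms in turn.

The term $\na\Theta$ is admissible with $R_2=C\|\Theta\|$, by \eqref{Theta} and \eqref{tau}.

The second term equals $(\chi(\ep t)-1)f+\ep\chi'(\ep t)b^\flat$. It vanishes for $t\leq1/\ep$ and is $O(\delta\ep)$ in $L^1L^2$.

The third term is bounded in $L^2$ by $C\|z\na_y(\p_t-\ep\Delta)b^s\|$. By \eqref{F}, the part coming from $F$ is $O(\delta\ep^{5/4}\Te^{1/8})$ in $L^1_T$. The part coming from $b^\sharp$ is $O(\delta\ep^{5/4})$, and the part coming from the cutoff is handled like the second term.

Each term of $\mathcal E_1$ contains either $b_3$ or $\na_yb_3$, or else $b$ or $\na_yb$ multiplied by $u_3^a$ or $\na_yu_3^a$. Hence $\|\mathcal E_1\|\ls a\|z\jb{\na_y}^2b\|$, which is $O(\delta\ep^{5/4})$ in $L^1_t$.

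For $\ell=0$ the last term is $\cS$, which has already been discussed. For $\ell>0$, \eqref{resi} and the first bound of \eqref{thin} give admissible contributions to $R_1$. Since $\|w\|_{L^\infty(0<z<2;L^2_y)}\ls\mathfrak a(w)^{1/2}$, the term $\ep\cL j^c$ is admissible with $R_2=C\delta\ep^2d^{-1/4}\mathbf 1_{t\leq2/\ep}$.

\emph{Viscous terms.} We write
\[
v-j=\Big(\frac1{\rho^a}-1\Big)b+\Big[\Big(\frac1{\rho^a}-1\Big)(j-b)-\frac{ru^a}{\rho^a}\Big]-\frac{r(j-ru^a)}{\rho^a\br}.
\]
For the first term, only $\ep\na\div$ remains to be estimated. It contains at most one normal derivative, so it is $O(\delta\ep^{5/4})$ in $L^1L^2$. The bracket contributes $\ep a\|Y'\|_{H^2}$, which has the same bound by \eqref{Y2}. By the Gagliardo-Nirenberg inequality, the last term contributes
\[
\|Y\|_{L^\infty}\big(\ep\|\na^2Y\|+\ep a\|Y\|_{H^1}\big).
\]
This is admissible, as one sees by applying \eqref{Y1}--\eqref{Y2} on each block and summing.

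\emph{Quadratic terms.} Since $\mathcal Ne_3$ is normal on $\Gamma$, we have $\int\div\mathcal N\cdot w=-\int\mathcal N:\na w$. With $v'=(j-b-ru^a)/\br$,
\[
\mathcal N=\frac{b\otimes b}{\br}+b\otimes v'+v'\otimes b+O(|Y'|^2).
\]
The last term goes into $R_2$ by \eqref{Y1}. In the first term only $\na_yw$ occurs, and we integrate back by parts in $y$. On a block $I$ this contributes $\|b\|_{L^2(I;L^\infty)}\|b\|_{L^2(I;L^2)}$ to $\int R_1$, which is admissible.

In the cross terms we split $v'$ according to $Y=Y^o+Y^s+Y^i$. The first two parts go into $R_2$, with the respective bounds
\[
\|b\|_{L^4_TL^2_zL^4_y}\,\delta\ep\Te^{1/8+3\theta}\ls\delta^2\ep^{7/4}\Te^{1/8+6\theta},\qquad\|b\|_{L^2_TL^2}\,\delta\ep\ls\delta^2\ep^{7/4}\Te^{1/4}.
\]
For the first bound we used \eqref{Vo} and \eqref{bo} in $L^4_TL^\infty_zL^4_y$. By \eqref{Yi}, the third part $v^i$ satisfies
\[
\|(v^i,\na_yv^i,v^i_3/z)\|_{L^\infty_zL^2_y}\ls\delta\ep/d .
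\]
The term $v_3^i\,b\cdot\p_zw$ thus contributes $\delta\ep\|\omega b\|$ to $R_2$. In the others we integrate by parts in $y$, and they contribute $\delta\ep\|b\|/d$ to $R_1$. Both are admissible by \eqref{Y2}.

\emph{The bound for $K$.} It suffices to prove $\|K\|_{L^2_T}\ls\delta\ep^{3/4}\Te^{1/4}$. For $\ep\na^2\bu$, and hence for the viscous terms, this follows from \eqref{decay}, Lemma \ref{weights} and \eqref{Y2}. For $\div\mathcal N$ it follows from the first two bounds in \eqref{Y1}. The five linear terms are $O(\delta\ep^{3/4})$ in $L^2L^2$, by \eqref{Theta}, \eqref{F} and \eqref{S}--\eqref{thin}.

Applying $\ep\p_z$ to the normal component of \eqref{exp} does not worsen these bounds. Indeed, $\ep\p_z$ costs at most a constant on every building block other than $b^\flat$. The normal component of $\cL$ contains only one $\p_z$ of tangential components, and $\p_zb_3=-\div_yb$. So at most two normal derivatives fall on $b^\flat$, and \eqref{F} applies. Theorem \ref{app} is proved.\qed

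\section{Proof of Theorem \ref{main}}\label{secrem}

Write $(\rho,u,\phi)=(\br+n,\bu+w,\bar\phi+\psi)$, $D_t=\p_t+u\cdot\na$ and $\tilde n=1/\rho-1/\br$. Then $(w,\psi)$ satisfies \eqref{BC}, and
\begin{equation}\label{rem}
\left\{\begin{array}{l}
D_tn+\rho\div w=f_0:=-w\cdot\na\br-n\div\bu,\\
D_tw+\na(n-\psi)-\ep\rho^{-1}\cL w=g_0:=-w\cdot\na\bu+\ep\tilde n\cL\bu+R/\br,\\
\Delta\psi=n .
\end{array}\right.
\end{equation}
Let $M$ act as the multiplier $\min(1,k)^{1/2}$ on $w_h$ and as the identity on $w_3$. It is needed because $\na\psi$ is not dissipated at low frequencies. We define
\begin{align*}
E^2&=\|(n,w,\na\psi)\|_2^2+\ep^2\|(\p_zn,M\p_zw)\|_1^2+\ep^4\|\p_z^2n\|^2,\\
D^2&=D_0^2+\|(n,\na n)\|_1^2+\ep^2\|M\p_z^2w\|_1^2+\ep^2\|\p_z^2n\|^2,\qquad D_0^2=\sum_{|\alpha|\leq2}\mathfrak a(Z^\alpha w).
\end{align*}

\begin{lem}\label{energy}
Let $A(t)=\|U^a\|_{W^{3,\infty}}$. Suppose that $c_0$ and $\delta_1$ are small, that the left-hand side of \eqref{A1} is at most $\delta_1$, and that $E\leq\delta_1\ep h^{1/2}$. Then there is a functional $\mathcal E\approx E^2$ such that
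\[
\mathcal E'+c\ep D^2\ls\Big(A+\frac{h^2A^2+\Sigma^2}\ep\Big)E^2+R_1E+\frac{R_2^2}\ep+\ep K^2 .
\]
\end{lem}
\begin{proof}
Since $\ep\leq h$, the operator $\ep\na_y$ is controlled by $Z$. Lemma \ref{sob} then gives, for $|\beta|\leq1$,
\begin{gather}
\|(n,w)\|_{L^\infty}+\|\na(\rho,u)\|_{L^2_zL^4_y}\ls\delta_1,\label{C0}\\
\|Z^\beta(n,w)\|_{L^\infty_zL^4_y}+\|\na n\|_1+\ep\|\na^2n\|+\|\na w_3\|\ls\min(D,\delta_1h^{1/2}),\label{C1}\\
\|(Z^\beta w,\ep\na w,\ep Z^\beta\na\bu)\|_{L^\infty}+\ep\|\na^2(w,\bu)\|_{L^2_zL^4_y}\ls h^{-1/2}(D+K),\label{C2}
\end{gather}
and $\ep\|Z^\beta\na w\|_{L^\infty_zL^4_y}\ls D$. Let $F$ be a component of $u$, or a smooth function of $(\rho,\br)$ which vanishes at $(1,1)$. Then
\begin{equation}\label{C3}
\|FG\|_1\ls\delta_1\|\min(1,k)^{1/2}G\|_1 .
\end{equation}
To see this, put the frequencies $k\leq1$ of $G$ in $L^2_zL^4_y$ and use \eqref{C0}--\eqref{C1}.

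We have $0\leq h'\leq c_0\ep/h$. Hence the terms in which $\p_t$ falls on $h$ are $O(c_0\ep D^2)$ in all the estimates below, and we omit them.

\emph{Step 1: tangential derivatives.} For $|\alpha|\leq2$, let $(n_\alpha,w_\alpha,\psi_\alpha)=Z^\alpha(n,w,\psi)$. We define $F_\alpha,G_\alpha$ by
\[
D_tn_\alpha+n_\alpha\div u+\rho\div w_\alpha=F_\alpha,\qquad D_tw_\alpha+\na(n_\alpha-\psi_\alpha)=G_\alpha .
\]
We multiply by $n_\alpha/\rho$ and by $w_\alpha$. With this weight the term $n_\alpha^2\div u$, which we could not estimate, disappears:
\[
\frac12\frac d{dt}\int\frac{n_\alpha^2}\rho+|w_\alpha|^2+|\na\psi_\alpha|^2=\int\frac{F_\alpha n_\alpha}\rho+G_\alpha\cdot w_\alpha+\frac{\div u}2|w_\alpha|^2-\na\psi_\alpha\cdot Z^\alpha\big((\rho-1)w+n\bu\big).
\]
We insert $\rho=\rho^a+r+n$ and $u=u^a+v+w$, and sort the terms into five groups.

(a) The inviscid terms with a coefficient from $U^a$ are $O(A(E+hD)E)$. Indeed, a normal derivative of $(n,w)$ occurs only in commutators, where the coefficient carries a factor $Z$.

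(b) The inviscid terms with a coefficient from $(r,v)$ are $O(\Sigma ED)$. This is immediate except in three cases. In the terms coming from $w\cdot\na v$ and $|w_\alpha|^2\div v$, we integrate by parts to remove the derivative from $v$. In $\na\psi_\alpha\cdot Z^\alpha(rw)$, we write $r=\Delta\vp$ and integrate by parts once. In $F_\alpha$, the factors $\na r$ and $\div v$ cost $\Sigma/h$, which is compensated by $\|n_\alpha\|\ls hD$ if $\alpha\neq0$. If $\alpha=0$, only $w\cdot\na r$ occurs and we integrate by parts.

(c) The part of $F_\alpha$ which is quadratic in the remainder consists of $Z^\beta w\cdot\na Z^{\alpha-\beta}n$ with $\beta\neq0$, of $Z^\beta n\div Z^{\alpha-\beta}w$ with $0\neq\beta\neq\alpha$, and of $n\div w$ if $\alpha=0$. By Lemma \ref{sob} it is $O(h^{-1/2}D^2)$ in $L^2$. The other cubic terms come from $w\cdot\na w$, $|w_\alpha|^2\div w$, $nw$ and $\ep\tilde n\cL u$. We leave aside $\ep\tilde n\cL w_\alpha\cdot w_\alpha$. In each remaining term, we put $w_\alpha$ or $\na\psi_\alpha$ in $L^\infty_zL^4_y$. Of the two other factors, the one with fewer $Z$ goes in $L^2_zL^4_y$ (the undifferentiated one in case of equality), and the last one in $L^2$. The total is
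\[
O\big(h^{-1/2}ED(D+K)\big)=O\big(\delta_1\ep D(D+K)\big).
\]

(d) In $\ep Z^\alpha(\br^{-1}\cL w)\cdot w_\alpha+\ep\tilde n\cL w_\alpha\cdot w_\alpha$ we integrate by parts. By \eqref{A1} and \eqref{C0}, the result is $-\ep\mathfrak a(w_\alpha)+O(\delta_1\ep D^2)$.

(e) For the error $R$, we apply \eqref{A3} to the test fields $Z^\beta(\br^{-1})w_\alpha$. This gives $O(R_1E+R_2D)$.

This step provides the dissipation $\ep D_0^2$.

\emph{Step 2: dissipation of the density.} From now on $|\alpha|\leq1$. We write \eqref{rem} as
\[
\p_tn+\div w=f,\qquad\p_tw+\na(n-\psi)-\ep\cL w=g,
\]
with $f=f_0-u\cdot\na n-(\rho-1)\div w$ and $g=g_0-u\cdot\na w+\ep(\rho^{-1}-1)\cL w$. By \eqref{A1} and \eqref{C0}--\eqref{C3},
\begin{equation}\label{fg}
\|(f,g)\|_1+\ep\|\p_zZ^\alpha f+u\cdot\na\p_zn_\alpha\|+\ep\|\div u\,\p_zn_\alpha\|\ls\delta_1D+K .
\end{equation}
In particular, $\ep Zw\cdot\na\p_zn$ and $\ep\p_zu\cdot\na Zn$ are estimated by multiplying \eqref{C1} and \eqref{C2}. For $\ep\p_zZw\cdot\na n$ we use $L^\infty_zL^4_y\times L^2_zL^4_y$. Below, $\mathcal R$ stands for $C\ep(\delta_1D^2+KD+K^2)$.

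To control $\na_yn_\alpha$ we use a Bogovskii type field,
\[
\Phi=\na\psi_\alpha-(\p_z\Xi,-\div_y\Xi),\qquad\hat\Xi=ze^{-kz}\widehat{\na_y\psi_\alpha}|_\Gamma .
\]
It vanishes on $\Gamma$ and satisfies $\div\Phi=n_\alpha$ and $\|\na\Phi\|\ls\|n_\alpha\|$. The last bound also holds for $t$- and $y$-derivatives. Testing the equation for $w_\alpha$ with $\ep\Delta_y\Phi$, we get
\[
-\ep\frac d{dt}\int\na_yw_\alpha:\na_y\Phi+\frac\ep2\big(\|\na_yn_\alpha\|^2+\|\na_y\na\psi_\alpha\|^2\big)\leq C\ep D_0^2+\mathcal R .
\]
For $\p_zn_\alpha$ we follow \cite{MN}. Since
\begin{equation}\label{L3}
(\cL w)_3=2\p_z\div w+\Delta_yw_3-\p_z\div_yw_h,
\end{equation}
we have
\[
\p_t(w_3+2\ep\p_zn)+\p_z(n-\psi)=2\ep\p_zf+g_3+\ep(\Delta_yw_3-\p_z\div_yw_h).
\]
Apply $Z^\alpha$ and multiply by $\ep\p_zn_\alpha$. Using \eqref{fg} and $w_3=\p_z\psi=0$ on $\Gamma$, we get
\[
\frac d{dt}\int\big(\ep^2|\p_zn_\alpha|^2+\ep w_{\alpha,3}\p_zn_\alpha\big)+\frac\ep2\big(\|\p_zn_\alpha\|^2+\|\p_z\na\psi_\alpha\|^2\big)\leq C\ep D_0^2+\mathcal R .
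\]
As $\|\na^2\psi_\alpha\|=\|n_\alpha\|$, these two inequalities provide the dissipation $\ep\|(n,\na n)\|_1^2$.

\emph{Step 3: normal derivatives of the velocity.} We test the equation for $w_\alpha$ with $-\ep^2M^2\p_z^2w_\alpha$, and treat $\na n_\alpha$ and $\ep\na\na_yw_\alpha$ as sources. In the term with $\na\psi_\alpha$ we integrate by parts in $z$. Only the tangential components produce a boundary term. Since $\|k^{1/2}\na_y\psi_\alpha\|_{L^2(\Gamma)}\ls\|n_\alpha\|$, it is bounded by
\[
C\ep^2\|n_\alpha\|\,\|\p_zw_\alpha\|^{1/2}\|M\p_z^2w_\alpha\|^{1/2}.
\]
Hence, omitting the term on $\Gamma$ if $\ell=0$,
\[
\ep^2\frac d{dt}\Big(\|M\p_zw_\alpha\|^2+\frac1\ell\|Mw_\alpha\|^2_{L^2(\Gamma)}\Big)+\ep^3\|M\p_z^2w_\alpha\|^2\leq C\ep\big(D_0^2+\|(n,\na n)\|_1^2\big)+\mathcal R .
\]

\emph{Step 4: the second normal derivative of the density.} Let $q=w_3+2\ep\rho^{-2}\p_zn$. By \eqref{rem} and \eqref{L3}, $D_tq+\p_z(n-\psi)=Q$, where
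\[
Q=\frac\ep\rho(\Delta_yw_3-\p_z\div_yw_h)+g_{0,3}+\frac{2\ep}{\rho^2}\big(\p_zf_0-\p_zu\cdot\na n-\p_z\rho\div w+2\p_zn\div u\big).
\]
We claim that
\[
\ep\|\p_zQ\|+\ep\|\p_zu\cdot\na q\|\ls D_0+\ep\|M\p_z^2w\|_1+\delta_1D+K .
\]
The third derivatives of $w$ which occur all contain $\na_y$, and they give the first two terms. The third derivatives of $\bu$ occur only as $\ep^2\na^2\na_y\bu$ and $\ep^2\p_z^2\div\bu$, multiplied by $n$ or $\tilde n$. The former is controlled by $K$. For the latter we use $\div\bu=-(\p_t\br+\bu\cdot\na\br)/\br$ and \eqref{A1}. The term with $R$ is $O(K)$. The other products are estimated by \eqref{C0}--\eqref{C3} as in \eqref{fg}, using $\|\na q\|\ls\min(D,\delta_1h^{1/2})$.

We also have $\|\p_zq-2\ep\rho^{-2}\p_z^2n-\p_zw_3\|\ls\delta_1\ep\|\na^2n\|$. Differentiating the equation for $q$ in $z$ and multiplying by $\ep^2\rho\p_zq$, we thus obtain
\[
\ep^2\frac d{dt}\int\rho|\p_zq|^2+c\ep^3\|\p_z^2n\|^2\leq C\ep\big(D_0^2+\|n\|^2+\ep^2\|M\p_z^2w\|_1^2\big)+\mathcal R .
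\]

We add the inequalities of Steps 1--4 with the weights $1,\mu,\mu^2,\mu^3$, where $\mu$ is a small constant. The resulting functional is equivalent to $E^2$, and the resulting dissipation is equivalent to $\ep D^2$. We then choose $c_0$ and $\delta_1$ small and apply Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{app}(iv), $E(0)\ls\delta\ep h(0)^{1/2}$. We have $A\ls\delta\kappa a$ and $\kappa^2h^2\ls\ep(1+t)$. Together with \eqref{A2}, this shows that the Gronwall factor of Lemma \ref{energy} between $t_1$ and $t_2$ is at most $C(h(t_2)/h(t_1))^{C\delta^2}$.

We apply \eqref{A4} on each block $I$, on which $h$ is comparable to a constant $h_I$. As long as $E\leq\delta_1\ep h^{1/2}$, we get
\[
E(t)\ls\sum_{I\cap[0,t]\neq\emptyset}\Big(\frac{h(t)}{h_I}\Big)^{C\delta^2}\delta\ep h_I^{1/2}\ls\delta\ep h(t)^{1/2}
\]
if $\ell>0$. If $\ell=0$, the Gronwall factor is bounded and \eqref{A4} gives the same conclusion directly. For $\delta_0$ small the bootstrap closes, and Lemma \ref{local} shows that the solution is global.

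By Lemma \ref{sob},
\[
\|(n,w,\na\psi)\|_{L^\infty}\ls h^{-1}\ep^{-1/2}E\ls\delta(\ep/h)^{1/2}\ls\delta\ep^{1/4}\kappa^{1/2}.
\]
With Theorem \ref{app}(i), this gives \eqref{rates}. Finally, the approximate solution depends on $w_0$ only through $Y^i$, which is $O(\delta\ep)$ in $L^2$ and vanishes if $\ell=0$. This gives \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
The solution $U^0$ is the limit of $U^a$ as $\ep\to0$, and it also satisfies \eqref{decay}. The energy estimate for the difference gives $\|U^a-U^0\|_{H^2}\ls\delta\ep t$. Thus $\|U^a-U^0\|_{L^\infty}\ls\delta\min(\ep t,a(t))\ls\delta\sqrt\ep$, and we conclude by \eqref{rates}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

As in \cite{Gr}, we look at the layer at the scale $\sqrt\ep$. The growth comes from the lift-up effect \cite{EP}. In this section the implicit constants may depend on $S$.

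\emph{Step 1: the Stokes layer.} Take $U_*=(0,\na\Phi_*,0)$, where $\Phi_*\in C_c^\infty(\{|z|>2\})$ is even in $z$ and in $y_2$. Let $u^L=\cos(t\jb D)\na\Phi_*$. By parity, $u^L(t,0)=G(t)e_1$. We choose $\Phi_*$ and $T$ so that $G\not\equiv0$ on $[0,T]$. By finite speed of propagation, $u^L=0$ on $\Gamma$ for $t\leq2$.

For the datum $S\sqrt\ep\,U_*$, we have $u^a=S\sqrt\ep\,u^L+O(\ep)$ on $[0,T]$ in every Sobolev norm. We repeat Section \ref{secosc} with $\gamma=1$, using the boundary datum $\chi_0(t)\chi(t/T)J^a_h|_\Gamma$ in place of $\p_t^pH$. For $\gamma=1$, neither the factor $\lambda^p$ nor the weight $k^{-4/7}$ is needed. The remaining datum $g=(1-\chi_0)J_h^a|_\Gamma$ is $O(\ep)$, and it vanishes at $t=0$. We correct it with $b^s=b^\sharp$, and we take $Y^i=0$.

Now $(\p_t-\ep\Delta+\cT)b$ and $\cS$ are $O(\ep^{5/4})$ in $L^2$. The estimates of Section \ref{secerr} thus give, on $[0,T]$, that $\Sigma\ls\sqrt\ep$, that the left-hand side of \eqref{A1} is $O(\ep^{1/4})$, and that the left-hand side of \eqref{A4} is $O(\ep^{5/4})$. Moreover $\bu(0)=u_0^a$.

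Since $\sqrt\ep\,\nu\to\sqrt\lambda$, the fields $\ep^{-1/2}(\p_y^\alpha\bu)(t,\sqrt\ep X)$ converge locally uniformly, together with their $X$-derivatives. For $\alpha=0$ the limit is $S\,\mathcal U(t,X_3)e_1$, where
\[
\p_t\mathcal U-\p_3^2\mathcal U=G',\qquad\mathcal U|_{X_3=0}=0,\qquad\mathcal U|_{t=0}=0 .
\]

\emph{Step 2: passing to the limit.} Let $W_0\in C_c^\infty(\Omega)$ be divergence free with $\|\na^2W_0\|=1$. Write $\mu=\mu_\ep$ and take $w_0=\mu\ep^{5/4}W_0(x/\sqrt\ep)$. Then $\|w_0\|_{H^2}=(1+o(1))\mu\ep$.

We apply Lemma \ref{energy} with $\delta_1=O(\mu)$. Both solutions exist on $[0,T]$. The remainder of $u$ satisfies $E\ls\ep^{5/4}=o(\mu\ep)$. The remainder $(n,w,\psi)$ of $u'$ satisfies $E+\sqrt\ep\|D\|_{L^2_T}\ls\mu\ep$. Hence the fields
\[
W_i^\ep(t,X)=\mu^{-1}\ep^{-1/4}(\p_{y_2}^iw)(t,\sqrt\ep X),\qquad i=0,1,2,
\]
are bounded in $L^\infty L^2\cap L^2H_0^1$. Since $\p_{X_2}W_i^\ep=\sqrt\ep\,W^\ep_{i+1}$, the first two tend weakly to zero.

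Apply $\p_{y_2}^2$ to the second equation of \eqref{rem}. Test it with $(\mu\ep)^{-1}\ep^{-3/4}\Phi(t,x/\sqrt\ep)$, where $\Phi\in C_c^\infty([0,T)\times\Omega)$ is divergence free. The gradient term drops out. By \eqref{A3} and the estimates (c) and (d) in the proof of Lemma \ref{energy}, the error $R$, the quadratic terms and the variable part of the viscosity contribute $O(\mu+\ep^{1/4}/\mu)=o(1)$. The terms in which $\p_{y_2}$ falls on $\bu$ involve $W_0^\ep$ and $W_1^\ep$, so they tend to zero. In the same way, the equation $\div w=-\p_tn-\div((\rho-1)w+n\bu)$ shows that $\div_XW_2^\ep\to0$ in the sense of distributions.

By uniqueness for the limit problem, $W_2^\ep$ converges weakly to $\p_2^2W$, where
\begin{equation}\label{LNS}
\p_tW+S\,\mathcal U\p_1W+SW_3\,\p_3\mathcal U\,e_1+\na p=\Delta W,\qquad\div W=0,\qquad W|_\Gamma=0,\qquad W(0)=W_0 .
\end{equation}
Consequently,
\[
\liminf_{\ep\to0}\ \sup_{t\leq T}\frac{\|\p_{y_2}^2(u'-u)\|}{\|w_0\|_{H^2}}\geq\sup_{t\leq T}\|\p_2^2W\| .
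\]

\emph{Step 3: lift-up.} Consider first a datum $(0,W_{0,2},W_{0,3})(X_2,X_3)$, smooth, compactly supported in the half-plane and divergence free. Then $(W_2,W_3)$ solves the Stokes system, and
\[
(\p_t-\Delta)W_1=-SW_3\,\p_3\mathcal U .
\]
Thus $W_1=SW_*$ with $W_*$ independent of $S$. Pick $t_0<T$ such that $\p_3\mathcal U(t_0)\not\equiv0$. The Stokes semigroup has dense range, so we can choose the datum in such a way that $W_3\,\p_3\mathcal U\not\equiv0$ at time $t_0$. Then $W_*\not\equiv0$, and $\p_2^2W_*\not\equiv0$ because $W_*$ is square integrable.

Now multiply this datum by $L^{-1/2}\chi(|X_1|/L)$. It remains divergence free. After rescaling $X_1$ by $L$, the energy estimate shows that the solution of \eqref{LNS} converges weakly, as $L\to\infty$, to the previous solution multiplied by the cutoff. Hence, for $L$ large depending on $S$,
\[
\sup_{t\leq T}\|\p_2^2W\|\geq2cS\|\na^2W_0\|,
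\]
with $c>0$ independent of $S$. This proves the first assertion.

For the last assertion, suppose that Theorem \ref{main} holds with $\kappa_\ep$ and a constant $C$. Take $S>4C/c$, $\mu_\ep=\max(\ep^{1/8},(\sqrt\ep/\kappa_\ep)^{1/2})$ and $\delta=2\mu_\ep$. For $\ep$ small both data satisfy the assumptions, and \eqref{stab} is violated.\qed

\section{Appendix}

\begin{lem}\label{strich}
On $\R\times\R^3$,
\[
\|e^{it\jb D}f\|_{L^2L^6}\ls\|f\|_{H^1},\qquad\|e^{it\jb D}f\|_{L^4L^4}\ls\||D_z|^{1/4}f\|_{H^{1/2}}.
\]
\end{lem}
\begin{proof}
The first bound follows from the endpoint Strichartz estimate \cite{MNO}. For the second, we rescale the two dimensional estimate of \cite{Str}. This gives, uniformly for $m\geq1$,
\[
\|e^{it(m^2-\Delta_y)^{1/2}}f\|_{L^4(\R\times\R^2)}\ls\|(m^2-\Delta_y)^{1/4}f\|_{L^2}.
\]
We use it with $m=\jb\eta$, after the embedding $\dot H_z^{1/4}\subset L^4_z$ and Minkowski's inequality.
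\end{proof}

\begin{lem}\label{sob}
Let $M_0=\min(1,k)^{1/2}$ and $0<h\leq1$. On $\Omega$,
\begin{gather*}
\|f\|_{L^6}+\|f\|_{L^\infty_zL^4_y}\ls\|\na f\|,\qquad\|f\|_{L^2_zL^4_y}\ls h^{-1/2}\|M_0f\|_1,\\
\|f\|_{L^\infty}\ls h^{-1/2}\|\na f\|_1,\qquad\|f\|_{L^\infty}\ls h^{-1}\|f\|_2^{1/2}\|M_0\p_zf\|_1^{1/2}.
\end{gather*}
In the $L^\infty_zL^4_y$ bound and in the first $L^\infty$ bound, $\na f$ may be replaced by $(f,M_0\na f)$.
\end{lem}
\begin{proof}
The $L^6$ bound is the Sobolev inequality. For the others, combine $\dot H^{1/2}(\R^2)\subset L^4$ with $\sup_z|\hat f|^2\leq2\|\hat f\|_{L^2_z}\|\p_z\hat f\|_{L^2_z}$. The $L^\infty$ bounds follow by Cauchy-Schwarz in $\xi$, since
\[
\|k^{-1/2}\jb{hk}^{-1}\|_{L^2}\ls h^{-1/2},\qquad\|M_0^{-1/2}\jb{hk}^{-3/2}\|_{L^2}\ls h^{-1}.\qedhere
\]
\end{proof}

The last statement is the classical local theory at fixed viscosity; see \cite{Val,CCK,Zaj}. The electric field adds only a term of order zero, since $\p_t\na\phi=-\cP^\perp(\rho u)$. The continuation criterion follows from the energy estimates for $\na u$ and $\p_tu$.

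\begin{lem}\label{local}
Fix $\ep>0$. Let $(\rho_0-1,u_0,\na\phi_0)\in H^2(\Omega)$ satisfy the Poisson equation and \eqref{BC}, with $\inf\rho_0>0$. Then \eqref{NSP}--\eqref{BC} has a unique local solution in $CH^2$ with $u\in L^2H^3$. It can be continued as long as $\|(\rho-1,\na\phi)\|_{H^2}+\|1/\rho\|_{L^\infty}+\|u\|_{L^2\cap L^\infty}$ stays bounded.
\end{lem}

\end{document}
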